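\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage{amssymb, euscript}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OOO}{\mathcal O}
\newcommand{\EEE}{{\EuScript{E}}}
\newcommand{\FFF}{{\EuScript{F}}}
\newcommand{\BB}{\mathfrak B}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\title{On the third Betti number of weak Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $W$ be a smooth weak Fano threefold or, more generally, a terminal
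$\mathbb Q$-factorial modification of a Fano threefold with canonical
Gorenstein singularities. We prove that $b_3(W)\le 104$. The bound drops
to $60$, $44$, $42$ when the degree is at least $4$, $6$, $8$,
respectively. All four bounds are sharp.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the topology of threefolds whose
anticanonical divisor is nef and big.

By a \textit{weak Fano threefold} we mean a projective threefold $W$ with
$\QQ$-factorial terminal Gorenstein singularities such that $-K_W$ is nef
and big. These are exactly the terminal $\QQ$-factorial modifications of
Fano threefolds with canonical Gorenstein singularities. The
\textit{genus} of $W$ is the integer $g\ge 2$ such that $-K_W^3=2g-2$.
For smooth $W$, the number $\frac12b_3(W)=h^{1,2}(W)$ is the dimension of
the intermediate Jacobian.

We determine how large this number can be.

\begin{theorem}
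\label{th-main}
Let $W$ be a weak Fano threefold of genus $g$. Then
\[
\tfrac12\, b_3(W)\le
\begin{cases}
52&\text{if $g=2$,}\\
30&\text{if $g=3$,}\\
22&\text{if $g=4$,}\\
21&\text{if $g\ge 5$.}
\end{cases}
\]
These values are attained by smooth weak Fano threefolds of genus $2$,
$3$, $4$, $5$, respectively.
\end{theorem}

For smooth Fano threefolds the inequality $h^{1,2}\le 52$ can be read off
from the classification of Iskovskikh and Mori--Mukai, see the tables in
\cite{IP}. Namikawa's smoothing theorem \cite{Namikawa} carries it over
to Fano threefolds with terminal Gorenstein singularities. In the
presence of canonical singularities a smoothing need not exist, and no
classification is available. These varieties are bounded \cite{KMMT}, so
there is some bound for $b_3$. The optimal bound for the degree, $72$,
was found by Prokhorov \cite{Prokhorov}. Weak Fano threefolds have been
listed in special situations, for example for Picard number two
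\cite{JPR}, and their Betti numbers enter the construction of
asymptotically cylindrical Calabi--Yau threefolds \cite{CHNP}. However,
we are not aware of an earlier explicit bound for $b_3$ that covers all
of them. Note that the answer differs from the classical one: smooth Fano
threefolds of genus $4$ have $h^{1,2}\le 20$.

Our proof rests on an observation of Beauville \cite{Beauville}: a smooth
Fano threefold moves in a family of dimension $h^{1,2}$ while one of its
anticanonical K3 surfaces stays fixed. Versions for some classes of weak
Fano threefolds appear in \cite{CHNP}, \cite{KLPZ}. Thus one has to count
the threefolds through a given polarized K3 surface. For K3 surfaces of
genus at least $11$ and Clifford index greater than $2$ such a count is
provided by Gaussian maps \cite{Wahl}, \cite{CDS}. The extremal cases of
our problem lie outside this range. We count directly when the
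polarization has base points, is hyperelliptic or trigonal, or has genus
at most $8$. All other cases are reduced to these by the classical double
projection from a general point. We do not determine the maximum of $b_3$
for each individual genus $g\ge 6$.

\section{Preliminaries}
We work over $\CC$. For a real number $x$ we put $x^+:=\max(x,0)$.

\subsection{}
\label{subs-smooth}
Let $W$ be a weak Fano threefold. Since $W$ is $\QQ$-factorial, it has a
smoothing $Y$ by \cite{Minagawa}. By Kawamata--Viehweg vanishing,
pluri-anticanonical sections extend to nearby fibres. So small
deformations of a weak Fano threefold have nef and big anticanonical
divisor of the same degree. The singularities of $W$ are isolated
hypersurface points, so their Milnor fibres are $2$-connected. Hence the
specialization map $H^3(W,\QQ)\to H^3(Y,\QQ)$ is injective.

Thus it is enough to prove the bounds for a \textit{smooth} weak Fano
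threefold $Y$. We put $h:=h^{1,2}(Y)=\frac12b_3(Y)$.

\subsection{}
A general member of $|-K_Y|$ is a smooth K3 surface (\cite{Reid}, see
also \cite[\S 4]{CHNP}). Let $S$ be a smooth member, let $w$ be its
equation, and let $L:=-K_Y|_S$. Consider the graded rings
\[
A_Y:=\bigoplus_{m\ge 0} H^0(Y,-mK_Y),\qquad
A_S:=\bigoplus_{m\ge 0} H^0(S,mL).
\]
By vanishing, $A_Y/(w)=A_S$. In particular, $h^0(-K_Y)=g+2$. The variety
$V:=\Proj A_Y$ is a Fano threefold with canonical Gorenstein
singularities, and $\bar S:=\Proj A_S\subset V$ has Du Val singularities.
Let $\Phi\colon Y\dashrightarrow \PP^{g+1}$ be the anticanonical map and
let $\Pi\subset\PP^{g+1}$ be the hyperplane $w=0$.

\begin{theorem}[\cite{SD}, \cite{IP}, \cite{CPS}]
\label{th-cases}
One of the following holds.
\begin{itemize}
\item[(I)]
$|L|=\Gamma+|gE|$, where $|E|$ is an elliptic pencil and $\Gamma$ is a
section of it.
\item[(II)]
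$|-K_V|$ is free and defines a double cover $V\to T$ of a threefold
$T\subset\PP^{g+1}$ of degree $g-1$.
\item[(III)]
$A_Y$ is generated in degree one, $g\ge 5$, and the quadrics through
$V\subset\PP^{g+1}$ cut out a fourfold $T$ of degree $g-2$. The threefold
$T\cap\Pi$ is either a cone over the Veronese surface, or the scroll swept
out by the planes of an elliptic pencil $|E|$ with $L\cdot E=3$.
\item[(IV)]
$A_Y$ is generated in degree one, and either $g\le 4$ or the ideal of
$V\subset \PP^{g+1}$ is generated by quadrics.
\end{itemize}
\end{theorem}

Since $A_Y/(w)=A_S$, the case is determined by the pair $(S,L)$, and it
does not depend on the choice of $S$ in $Y$.

\subsection{}
\label{subs-scrolls}
Recall that a variety of minimal degree is a projective space, a quadric,
the Veronese surface or a cone over it, or a scroll \cite{EH}. Its Weil
divisor class group has no torsion. The \textit{scroll of type}
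$(d_1,\dots,d_r)$, where $d_1\ge\dots\ge d_r\ge 0$, is the image $T$ of
$\PP(\FFF)$, $\FFF=\bigoplus\OOO_{\PP^1}(d_i)$, under the tautological
linear system $|H|$. Its degree is $f=\sum d_i$. If $R$ is the class of a
fibre, then
\[
K_{\PP(\FFF)}\sim -rH+(f-2)R,\qquad
h^0(aH+bR)=\sum_{i_1\le\dots\le i_a}(d_{i_1}+\dots+d_{i_a}+b+1)^+.
\]
The summands correspond to the monomials $z_{i_1}\cdots z_{i_a}$ in the
fibre coordinates. The map $\PP(\FFF)\to T$ is an isomorphism if $d_r>0$,
and it contracts no divisors if $d_2>0$.

\section{An example}
\label{sect-exa}
Three of our bounds are attained by well-known Fano threefolds \cite{IP}.
These are the sextic double solid ($g=2$, $h=52$), the quartic ($g=3$,
$h=30$), and the sextic in $\PP(1,1,1,2,3)$ ($g=5$, $h=21$). Here is the
fourth example.

\begin{proposition}
Let $V\subset\PP(1,1,3,3,5)$ be a general hypersurface of degree $10$.
Then $V$ has a crepant resolution $Y$, which is a weak Fano threefold of
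genus $4$ with $h^{1,2}(Y)\ge 22$.
\end{proposition}

\begin{proof}
In coordinates $u_0,u_1,z_0,z_1,y$ the equation of $V$ is
\[
y^2=F(u,z)=u_0c_0(z)+u_1c_1(z)+(\text{terms of degree $\ge 4$ in $u$}),
\]
where $c_0,c_1$ are cubic forms without common zeros. So $V$ is
quasi-smooth. It is singular exactly along the curve $u_0=u_1=y=0$, and at
each point of this curve it is of type $\frac13(1,2,0)$. The blowup $Y$
of the curve is a crepant resolution. We have $-K_V=\OOO_V(3)$ and
$-K_V^3=27\cdot 10/45=6$.

By \cite{Steenbrink} the Hodge structure on $H^3(V,\QQ)$ is pure, and
$h^{2,1}(V)$ is the dimension of the Jacobian ring in degree
$2\cdot 10-13=7$. There are $8+10+6=24$ monomials of degree $7$ in $u,z$,
and two relations $\partial F/\partial z_i$. Hence $h^{2,1}(V)=22$. By
purity, $H^3(V,\QQ)$ injects into $H^3(Y,\QQ)$.
\end{proof}

\section{Threefolds through a fixed K3 surface}
\label{sect-count}
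For Fano threefolds the next statement is contained in \cite{Beauville}.
Put $\Theta:=T_Y(-\log S)$.

\begin{proposition}
\label{prop-family}
There is a projective deformation $(Y_b,S_b)_{b\in B}$ of $(Y,S)$ over a
polydisc of dimension $h$ such that
\begin{enumerate}
\item
each $Y_b$ is a smooth weak Fano threefold, and the family of polarized
surfaces $(S_b,-K_{Y_b}|_{S_b})$ is trivial;
\item
for each $b$ we have $H^0(\Theta_b)=0$, and the Kodaira--Spencer map
$T_bB\to H^1(\Theta_b)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Deformations of a projective manifold together with a smooth anticanonical
divisor are unobstructed \cite{Iacono}, \cite{Sano}. So the Kuranishi
space $M$ of $(Y,S)$ is smooth. Since $H^2(\OOO_Y)=0$, the Kuranishi
family is projective. Its members are weak Fano by \ref{subs-smooth}.

We have $T_Y(-S)\simeq\Omega^2_Y$, so there is an exact sequence
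\begin{equation}
\label{eq-log}
0\longrightarrow\Omega_Y^2\longrightarrow\Theta\longrightarrow T_S
\longrightarrow 0.
\end{equation}
It gives $H^0(\Theta)=0$. The Serre dual of $\Theta$ is
$\ker(\Omega^1_Y\to\Omega^1_S)$. Hence $H^3(\Theta)=0$, and $H^2(\Theta)$
is dual to the kernel of $H^2(Y,\CC)\to H^2(S,\CC)$. It follows that all
the numbers $h^i(\Theta)$ are constant on $M$. So, after shrinking $M$,
the Kodaira--Spencer map is bijective at every point.

Consider the natural map from $M$ to the Kuranishi space of $S$. By
\eqref{eq-log}, the kernel of its differential is $H^1(\Omega^2)$, which
has dimension $h$ at every point. Thus the map has constant rank, and we
take for $B$ its fibre through $(Y,S)$. The polarization is constant on
$B$ because $\Pic S$ is discrete.
\end{proof}

\subsection{Construction}
Fix a trivialization as in (i) and a basis of $H^0(S,L)$. A
\textit{frame} of $Y_b$ is a basis $x_0,\dots,x_g,w$ of $H^0(-K_{Y_b})$
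such that $w$ vanishes on $S_b$ and the $x_i$ restrict to the chosen
basis. The pairs ($b$, frame) form a manifold $\BB$ with
\[
\dim\BB=h+g+2.
\]
Each point of $\BB$ defines a map $\Phi\colon Y_b\dashrightarrow\PP^{g+1}$,
and the restriction $S\dashrightarrow\Pi$ is always the same. We call two
points of $\BB$ \textit{equivalent} if the corresponding threefolds are
birational over $\PP^{g+1}$.

The proof of the following lemma uses Alexeev's device of treating $|-K|$
as a boundary \cite{Alexeev}.

\begin{lemma}
Every equivalence class in $\BB$ is at most countable.
\end{lemma}

\begin{proof}
Fix a member $(Y_1,\Phi_1)$ of the class. Let $Z\to Y_1$ be a resolution of
the map $\Phi_1$, and let $H$ be the pull-back of a hyperplane. The system
$|-K_{Y_1}|$ has no fixed components and has a smooth member. So $K_Z+H$
is linearly equivalent to an effective divisor exceptional over $Y_1$.

Let $(Y_2,\Phi_2)$ be equivalent to $(Y_1,\Phi_1)$, and let $Z'$ be a
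smooth birational model dominating $Z$ and $Y_2$. Then
$K_{Z'}+H\sim E_1\sim E_2$, where $E_i$ is effective and exceptional over
$Y_i$. An exceptional divisor does not move, so $E_1=E_2$. As $Z$ is
smooth, $E_1$ contains every divisor exceptional over $Z$. Hence the map
$\psi\colon Z\dashrightarrow Y_2$ extracts no divisors. Therefore $\psi$
is given by a complete linear system, namely by the transform of a
complete very ample system on $Y_2$. The group $\Pic Z$ is countable, and
$\psi$ determines $\Phi_2$. So there are only countably many pairs
$(Y_2,\Phi_2)$ up to isomorphism.

Fix one of them, and let $S_2\subset Y_2$ be the divisor $w=0$. The pairs
$(b,\varphi)$, where $\varphi\colon (Y_2,S_2)\to(Y_b,S_b)$ is an
isomorphism, form a locally closed subspace of a relative Hilbert scheme
over $B$. Its tangent spaces vanish by Proposition \ref{prop-family} (ii),
so it is countable. Finally, $(b,\varphi)$ and $\Phi_2$ determine the
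frame of $Y_b$ up to a scalar, and the scalar is fixed by restriction
to $S$.
\end{proof}

\begin{corollary}
\label{cor-count}
Let $\mu$ be a holomorphic map from a non-empty open subset of $\BB$ to a
complex space $P$. Assume that any two points with the same image are
equivalent. Then $h+g+2\le\dim P$.
\end{corollary}

\subsection{}
\label{subs-count}
In cases (I)--(III) we apply this as follows. To each point of $\BB$ we
attach a variety $T\subset\PP^{g+1}$ of minimal degree, whose section
$\Sigma=T\cap\Pi$ is irreducible and does not depend on the point. We also
attach some data on $T$ that determine the equivalence class. All these
objects come from a projective family. So, on a suitable non-empty open
subset of $\BB$, they vary holomorphically and their discrete invariants
are constant. Suppose that on this subset $T$ depends on at most $\tau$
parameters, and that for fixed $T$ the data depend on at most $N$
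parameters. Then
\begin{equation}
\label{eq-count}
h\le N+\tau-g-2.
\end{equation}

Assume that $T$ is a scroll of degree $f\ge 2$, defined by a bundle $\FFF$
of type $(d_1,\dots,d_r)$. Since $\Sigma$ is irreducible, $\Pi$ contains no
fibre of $T$. So $w$ gives an exact sequence of vector bundles
\begin{equation}
\label{eq-ext}
0\longrightarrow\OOO\longrightarrow\FFF\longrightarrow\EEE
\longrightarrow 0,
\end{equation}
and $\Sigma$ is the scroll defined by $\EEE$. We denote its type by
$(e_1,\dots,e_{r-1})$.

\begin{lemma}
\label{lemma-tau}
\begin{enumerate}
\item
If $T$ is a cone over $\Sigma$ with vertex outside $\Pi$, then $h\le N-1$.
If, moreover, $\Sigma$ is itself a cone, then $h\le N-2$.
\item
If $T$ is a scroll of degree $f\ge2$, then $h\le N+2f-g-2$.
\item
If \eqref{eq-ext} splits, then $T$ is as in \textup{(i)}. If it does not
split and $d_r=0$, then $e_{r-1}=0$.
\end{enumerate}
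\end{lemma}

\begin{proof}
(i) The cone is determined by a point of $\PP^{g+1}\setminus\Pi$, so
$\tau\le g+1$. If $\Sigma$ has a vertex $o$, this point can be moved along
the line through $o$ without changing $T$. Then $\tau\le g$.

(ii) The scroll $\Sigma$ has at most two rulings, so we may regard the
quotient $\OOO^{g+1}\to\EEE$ as fixed. Its kernel is $\OOO(-1)^f$. The
kernel of $\OOO^{g+1}\oplus\OOO w\to\FFF$ is the graph of a homomorphism
$\OOO(-1)^f\to\OOO$, and it determines $T$. So $\tau\le 2f$.

(iii) A surjection $\FFF\to\OOO$ is the same thing as a point common to all
fibres of $T$. If it is non-zero on $w$, then it splits \eqref{eq-ext} and
the point lies outside $\Pi$. Otherwise it factors through $\EEE$.
\end{proof}

\subsection{}
\label{subs-div}
In cases (II) and (III) the data consist of an effective Weil divisor $D$
on $T$ with prescribed class and prescribed restriction to $\Sigma$. Here
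$\Sigma$ is normal and $T$ is smooth along the smooth locus of $\Sigma$.
After scaling, the equations of two such divisors agree on $\Sigma$, so
they differ by a multiple of $w$. Thus we can take
\[
N=h^0(T,D-H).
\]

\subsection{}
\label{subs-ver}
Suppose that, in case (II) or (III), $T$ is a cone over the Veronese
surface for some $Y_b$. Since $h^{1,2}(Y_b)=h$, we may start again with
$Y=Y_b$ and with a general $S\in|-K_Y|$. Then $\Sigma$ is the Veronese
surface or a cone over it, so it is not a scroll. Consequently, for
\textit{every} point of the new manifold $\BB$, the variety $T$ is a cone
over the Veronese surface whose vertex is not contained in $\Pi$. Hence
Lemma \ref{lemma-tau} (i) applies.

\section{Case (I)}
The varieties $V$ that occur here are classified in \cite{JR}. We only
need the elliptic fibration that they carry.

\begin{proposition}
\label{prop-I}
In case \textup{(I)} the bounds of Theorem \textup{\ref{th-main}} hold.
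\end{proposition}

\begin{proof}
Let $Y$ stand for any member of our family. The base scheme of $|-K_Y|$ is
the smooth curve $\Gamma$. Let $X\to Y$ be its blowup and let $G$ be the
exceptional divisor. Then $|-K_X|$ is free and defines a morphism
$\Phi\colon X\to T\subset\PP^{g+1}$. We have
\[
\Phi^{-1}(\Pi)\simeq S,\qquad -K_X|_S\sim gE,\qquad G|_S=\Gamma.
\]
So $T$ is a surface, and $\Phi(S)$ is a rational normal curve $\Sigma$. For
a general fibre $F$ of $\Phi$,
\[
\deg T\cdot (G\cdot F)=G\cdot K_X^2=g.
\]
Since $\deg T\ge g$, we get $\deg T=g$ and $G\cdot F=1$. Thus $T$ has
minimal degree and is smooth along $\Sigma=T\cap\Pi$, and $F$ is an
elliptic curve.

Over the complement of a finite subset of $T\setminus\Sigma$, the morphism
$\Phi$ is flat and $G$ is a section. There $K_{X/T}\sim\Phi^*\Lambda$,
where $\Lambda:=-K_T-H$. Hence $X$ is birational over $T$ to its
Weierstrass model
\[
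y^2=x^3+\alpha x+\beta,\qquad
\alpha\in H^0(T,4\Lambda),\quad \beta\in H^0(T,6\Lambda).
\]
As $X$ is smooth and relatively minimal, there is no curve along which
$\alpha$ and $\beta$ vanish to orders at least $4$ and $6$. Over $\Sigma$ we
get the Weierstrass model of $(S,|E|,\Gamma)$. So, after scaling, the
restrictions of $\alpha$ and $\beta$ to $\Sigma$ are fixed. Thus in
\eqref{eq-count} we can take
\[
N=h^0(4\Lambda-H)+h^0(6\Lambda-H).
\]

Assume that $T$ is a cone. Then $T=\PP(1,1,g)$, $H=\OOO(g)$ and
$\Lambda=\OOO(2)$, so $N=h^0(\OOO(8-g))+h^0(\OOO(12-g))$. This equals
$52$, $31$, $21$ for $g=2$, $3$, $4$, and is at most $15$ for $g\ge5$. By
Lemma \ref{lemma-tau} (i) we have $h\le N-1$.

Assume that $T$ is the Veronese surface. Then $g=4$,
$\Lambda=\OOO_{\PP^2}(1)$ and $N=6+15=21$. Identify $\Sigma$ with a fixed
conic $q=0$ in $\PP^2$. The embedding of $\PP^2$ is determined by $w$,
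which is a multiple of $q$, and by the five quadratic forms $x_i$, which
are fixed modulo $q$. So $\tau\le6$ and $h\le21$.

Finally, let $T$ be a smooth scroll of type $(d_1,d_2)$. Put $e:=d_1-d_2$,
and let $C_0\sim H-d_1R$ be a minimal section. Then
$\Lambda\sim C_0+(2-d_2)R$, and $h\le N+g-2$ by Lemma \ref{lemma-tau} (ii).
Since $(\alpha,\beta)\ne(0,0)$, we have $d_2\le2$. If $d_2=2$, then
minimality along $C_0$ forces $e=0$. In this case $g=4$, $N=0$ and
$h\le2$. If $d_2=1$, then minimality forces $e\le6$. Here $g=e+2$ and
\[
N=h^0\bigl(3C_0+(3-e)R\bigr)+h^0\bigl(5C_0+(5-e)R\bigr).
\]
So $N=52$ for $e=0$, $N=21$ for $e=1$, and $N\le8$ for $e\ge2$. We obtain
$h\le52$ for $g=2$, $h\le22$ for $g=3$, and $h\le14$ for $g\ge4$.
\end{proof}

\section{Case (II)}
\begin{proposition}
\label{prop-II}
In case \textup{(II)} the bounds of Theorem \textup{\ref{th-main}} hold.
\end{proposition}

\begin{proof}
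Let $D\subset T$ be the branch divisor of $V\to T$. The group $\Cl T$ has
no torsion. So $D$ determines the cover, and the Hurwitz formula gives
$D\sim-2(K_T+H)$. The restriction $D|_\Sigma$ is the branch divisor of
$\bar S\to\Sigma$, which is fixed. Thus \ref{subs-div} applies.

If $g=2$, then $T=\PP^3$, $\tau=0$ and $N=h^0(\OOO_{\PP^3}(5))=56$. So
$h\le52$. If $g=3$, then $T$ is a quadric through $\Sigma$. Here $\tau\le5$
and $N=h^0(\OOO_T(3))=30$, so $h\le30$. If $T$ is the cone $\PP(1,1,1,2)$
over the Veronese surface, then $g=5$ and $N=h^0(\OOO(4))=22$. So $h\le21$
by \ref{subs-ver}.

It remains to treat scrolls of type $(d_1,d_2,d_3)$ and degree
$f=g-1\ge3$. Here $D\sim4H-(2f-4)R$ and
\begin{equation}
\label{eq-N-II}
N=\sum_{i\le j\le k}(d_i+d_j+d_k+5-2f)^+.
\end{equation}
This is true for $d_2=0$ as well. Indeed, in that case $T=\PP(1,1,f,f)$ and
$D-H=\OOO(f+4)$, where $f+4<4f$. By Lemma \ref{lemma-tau} (ii),
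\begin{equation}
\label{eq-II}
h\le N+f-3.
\end{equation}

\subsection*{Subcase: $d_3>0$}
Now $T=\PP(\FFF)$. The divisor $D$ is reduced, so its equation is not
divisible by $z_1^2$. Since $V$ is canonical, $D$ does not have
multiplicity $4$ along the curve $z_1=z_2=0$. Hence
\[
d_1+3d_2\ge2f-4,\qquad 3d_1+d_3\ge2f-4,
\]
that is, $2d_2+d_3-4\le d_1\le d_2-2d_3+4$. It follows that
$d_2\le8-3d_3$ and $f\le 2d_2-d_3+4\le13$.

If $d_2=1$, the type is $(1,1,1)$, $(2,1,1)$ or $(3,1,1)$, and $N=20$, $10$
or $8$. Let $d_2\ge2$. The monomial $z_1^3$ contributes at most
$(9-d_2-4d_3)^+\le3$ to \eqref{eq-N-II}. Each of the three other monomials
in $z_1,z_2$ contributes at most $(5-d_2-2d_3)^+\le1$. The monomials
involving $z_3$ contribute nothing, because $5-2d_2-d_3\le0$. So $N\le6$.
In all these cases \eqref{eq-II} gives $h\le20$.

\subsection*{Subcase: $d_3=0$}
The cover $\bar S\to\Sigma$ is defined by a section of
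$(\Sym^4\EEE)(4-2f)$. If $e_1+3e_2<2f-4$, this binary quartic has a square
factor, and $S$ is birationally ruled. This is impossible, so
\begin{equation}
\label{eq-e}
e_1-e_2\le4.
\end{equation}
For $f\le4$ we have the following table.
\[
\begin{array}{c|cc|ccc}
\text{type}&(2,1,0)&(3,0,0)&(2,2,0)&(3,1,0)&(4,0,0)\\
\hline
g&4&4&5&5&5\\
N&21&24&15&16&22\\
h\le&21&22&16&17&20
\end{array}
\]
For $d_2>0$ the last row is \eqref{eq-II}. For the type $(f,0,0)$, the
nowhere vanishing section $w$ cannot lie in $\OOO(f)$. So \eqref{eq-ext}
splits, $\Sigma$ is a cone, and $h\le N-2$ by Lemma \ref{lemma-tau}.

Let $f\ge5$. Then $e_2\ge1$ by \eqref{eq-e}, so \eqref{eq-ext} splits by
Lemma \ref{lemma-tau} (iii). Thus the type is $(e_1,e_2,0)$, where
$e_1\ge3$. Only $z_1^3$, $z_1^2z_2$, $z_1z_2^2$, $z_2^3$, $z_1^2z_3$ can
contribute to \eqref{eq-N-II}, and
\begin{multline*}
N=(e_1-2e_2+5)^++(5-e_2)^++(5-e_1)^++(e_2-2e_1+5)^++(5-2e_2)^+\\
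\le8+4+2+2+3=19.
\end{multline*}
Hence $h\le18$.
\end{proof}

\begin{remark}
If $|-K_Y|$ is free and $h=52$, then $Y$ is a smooth sextic double solid.
Indeed, by Theorem \ref{th-main} we have $g=2$. The map from $\BB$ to the
space of sextics through the reduced plane curve $D|_\Pi$ has discrete
fibres, and both sides have dimension $56$. So the map is open. Hence some
$Y_b$ has a smooth branch surface and coincides with its anticanonical
model. Then $b_2(Y)=1$ and $Y=V$.
\end{remark}

\section{Case (III)}
\begin{proposition}
\label{prop-III}
In case \textup{(III)} we have $h\le21$.
\end{proposition}

\begin{proof}
We apply \ref{subs-div} to the divisor $V\subset T$, whose restriction to
$\Sigma$ is $\bar S$. If $T$ is a cone over the Veronese surface, then
$g=6$ and $V$ is a quintic in $T=\PP(1,1,1,2,2)$. So $N=h^0(\OOO(3))=16$,
and $h\le15$ by \ref{subs-ver}.

Let $T$ be a scroll. Its degree is $f=g-2\ge3$. The proper transform of
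$\bar S$ in $\PP(\EEE)$ has degree $2f+2$, and its general fibre is a
smooth plane cubic. So its class is $3H-(f-2)R$. The cubic is not divisible
by $z_1$ and is not singular at $(0:0:1)$. Hence
\begin{equation}
\label{eq-K3-trig}
3e_2\ge f-2,\qquad e_1+2e_3\ge f-2.
\end{equation}
These inequalities give $1\le e_2\le e_3+2$ and
$\delta:=e_1-e_2\le e_2-e_3+2\le4$. We also have $d_2\ge1$, since otherwise
\eqref{eq-ext} splits and $e_2=0$. Thus neither $\PP(\EEE)\to\Sigma$ nor
$\PP(\FFF)\to T$ contracts a divisor, and $V\sim3H-(f-2)R$. Therefore
\begin{equation}
\label{eq-N-III}
N=h^0\bigl((\Sym^2\FFF)(2-f)\bigr)=\sum_{i\le j}(d_i+d_j+3-f)^+.
\end{equation}
By \eqref{eq-ext}, $\Sym^2\FFF$ has a filtration with quotients
$\Sym^2\EEE$, $\EEE$, $\OOO$. So
\begin{multline*}
N\le\bigl[(3-e_3+\delta)^++(3-e_3-\delta)^+\bigr]
+(3+e_3-e_1-e_2)^+\\
+\sum_i(3-e_i)^++\sum_{i<j}(3-e_i-e_j)^+.
\end{multline*}
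If $e_3=0$, then $e_1\ge2$ and the four terms are at most $7$, $0$, $6$,
$3$. If $e_3>0$, they are at most $6$, $2$, $6$, $3$. Hence $N\le17$.

By Lemma \ref{lemma-tau} we always have $h\le N+f-4$, and $h\le N-1$ if
\eqref{eq-ext} splits. So we may assume that $f\ge9$ and that
\eqref{eq-ext} does not split. Then $e_2\ge3$ and $e_3\ge1$ by
\eqref{eq-K3-trig}. Hence $d_4\ge1$ by Lemma \ref{lemma-tau} (iii), and
$T=\PP(\FFF)$.

A general fibre of $V\to\PP^1$ is now a cubic surface with Du Val
singularities. It is irreducible, it is not singular along the line
$z_1=z_2=0$, and it is not a cone. Consequently,
\[
3d_2\ge f-2,\qquad d_1+2d_3\ge f-2,\qquad 2d_1+d_4\ge f-2.
\]
Equivalently,
\[
d_2+d_3-2\le d_1\le2d_2-d_3-d_4+2,\qquad d_2\le d_3-d_4+2.
\]
From this we get $d_3\le6-2d_4\le4$, $3\le d_2\le5$, and
$f\le3d_2+2\le17$.

The monomial $z_1^2$ contributes at most $(7-d_3-3d_4)^+\le3$ to
\eqref{eq-N-III}. Each of $z_1z_2$, $z_2^2$ contributes at most
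$(3-d_3-d_4)^+\le1$. The other monomials contribute nothing, because
$3-d_2-d_4<0$. So $N\le5$ and $h\le N+f-4\le18$.
\end{proof}

\section{Case (IV)}
\begin{proposition}
\label{prop-IV}
In case \textup{(IV)} we have $h\le30$, $20$, $14$ for $g=3$, $4$, $5$,
respectively, and $h\le3g-3$ for $6\le g\le8$.
\end{proposition}

For a projective variety $X$ with homogeneous ideal $I_X$ and homogeneous
coordinate ring $A_X$, we put
\[
n_k(X):=\dim\Hom(I_X,A_X)_{-k}.
\]
The next lemma uses only standard facts on canonical curves. For closely
related estimates of the Gaussian map see \cite{CM}.

\begin{lemma}
\label{lemma-curve}
Let $C\subset\PP^{g-1}$ be a smooth canonical curve of genus $6\le g\le8$
whose ideal is generated by quadrics. Then $n_1(C)\le4g-3$ and
$n_2(C)\le1$.
\end{lemma}

\begin{proof}
By \cite{Wahl}, $n_1(C)=h^0(N_C(-1))$ is equal to $g$ plus the corank of
the Gaussian map $\bigwedge^2H^0(K_C)\to H^0(3K_C)$. The target has
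dimension $5g-5$, so we have to show that the rank is at least $2g-2$.

Let $a_1<\dots<a_g$ be the vanishing orders of the canonical forms at a
Weierstrass point. Then $a_1=0$, $a_2=1$ and $a_g\ge g$. The image of the
Gaussian map contains sections of exact order $a_i+a_j-1$ for all $i<j$.
Pass from $(1,2)$ to $(g-1,g)$ through pairs $i<j$, raising one index by
$1$ at each step. Any such path gives $2g-3$ distinct sums $a_i+a_j$.
Suppose that there are no other sums. Then $a_i+a_j$ depends only on $i+j$,
so $a_{i+1}-a_i=a_{j+1}-a_j$ whenever $j\ge i+2$. Since $g\ge5$, all these
differences are equal. Thus $a_g=g-1$, a contradiction.

Now let $\phi\in\Hom(I_C,A_C)_{-2}$. It is determined by a linear
functional on the space of quadrics in $I_C$. If $C$ has Clifford index at
least $3$, the syzygies of $I_C$ are generated by linear ones
\cite{Schreyer-86}, \cite{Schreyer-91}. The ideal $I_C$ contains no linear
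forms, so $\phi$ lifts to a homomorphism from $I_C$ to the polynomial ring.
Since $I_C$ has height at least two, this lift is multiplication by a
polynomial of degree $-2$. So $\phi=0$.

Otherwise $C$ is tetragonal. By \cite[\S 6]{Schreyer-86} it lies on a
three-dimensional scroll $Z$ of degree $g-3\ge3$. On the corresponding
projective bundle it is the complete intersection of sections $\psi_i$ of
$2H-b_iR$, $i=1,2$, where $b_1+b_2=g-5$. By the Koszul complex,
\[
(I_C/I_Z)_2=H^0(b_1R)\,\psi_1\oplus H^0(b_2R)\,\psi_2.
\]
Let $s,t$ be a basis of $H^0(R)$ and let $\xi_1,\dots,\xi_{g-3}$ be a basis
of $H^0(H-R)$. The ideal $I_Z$ is generated by the minors $\Delta_{ij}$ of
the matrix with rows $(s\xi_i)$ and $(t\xi_i)$. For distinct $i,j,k$ we have
\[
(s\xi_i)\Delta_{jk}-(s\xi_j)\Delta_{ik}+(s\xi_k)\Delta_{ij}=0,
\]
and the three coefficients are linearly independent. Hence $\phi(I_Z)=0$.
Similarly, if $b_i\ge1$ and $u\in H^0((b_i-1)R)$, the relation
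\[
(s\xi_1)(tu\psi_i)\equiv(t\xi_1)(su\psi_i)\pmod{I_Z}
\]
shows that $\phi$ vanishes on $H^0(b_iR)\psi_i$. At most one of the $b_i$
is zero, so $n_2(C)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop-IV}}]
The subvariety $V\subset\PP^{g+1}$ determines the equivalence class, and
$V\cap\Pi=\bar S$ is fixed. For $g=3$, $4$, $5$, the variety $V$ is a
complete intersection of type $(4)$, $(2,3)$, $(2,2,2)$. Those with a given
hyperplane section depend on $35$, $6+20$, $3\cdot7$ parameters. Corollary
\ref{cor-count} gives $h\le30$, $20$, $14$.

Let $6\le g\le8$, and let $Q_i(x)$ be a basis of the space of quadrics
through $\bar S$. The ideal of $V$ is generated by uniquely determined
quadrics
\[
Q_i(x)+w\,\ell_i(x)+c_iw^2.
\]
Since $w$ is not a zero divisor on $A_Y$, every syzygy $\sum r_iQ_i=0$
lifts to a syzygy of these quadrics, with coefficients $r_i+wr_i'+\cdots$.
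Comparing powers of $w$, we get
\[
\sum r_i\ell_i+\sum r_i'Q_i=0,\qquad
\sum r_ic_i+\sum r_i'\ell_i\in I_{\bar S}.
\]
The first relation says that $Q_i\mapsto\ell_i$ is an element of
$\Hom(I_{\bar S},A_S)_{-1}$. For fixed $(\ell_i)$ it also determines
$(r_i')$ up to a syzygy, and so it determines $\sum r_i'\ell_i$ modulo
$I_{\bar S}$. By the second relation, any two choices of $(c_i)$ then
differ by an element of $\Hom(I_{\bar S},A_S)_{-2}$. Thus Corollary
\ref{cor-count} gives
\[
h+g+2\le n_1(\bar S)+n_2(\bar S).
\]

Let $C$ be a general hyperplane section of $\bar S$. Restricting
homomorphisms to $C$, we obtain $n_k(\bar S)\le n_k(C)+n_{k+1}(\bar S)$.
Also $n_3(\bar S)=0$, because $I_{\bar S}$ is generated by quadrics. By
Lemma \ref{lemma-curve},
\[
h\le n_1(C)+2n_2(C)-g-2\le3g-3. \qedhere
\]
\end{proof}

For larger genus we use the double projection.

\begin{lemma}
\label{lemma-proj}
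In case \textup{(IV)}, let $g\ge9$ and let $Y'\to Y$ be the blowup of a
very general point $p$. Then $Y'$ is a weak Fano threefold of genus $g-4$
with $h^{1,2}(Y')=h$.
\end{lemma}

\begin{proof}
The map $Y\to V$ is an isomorphism near $p$. Every rational curve through
$p$ is free, so it has anticanonical degree at least $2$. Hence $V$ contains
no line through $p$.

Let $\Lambda\simeq\PP^3$ be the embedded tangent space to $V$ at $p$. The
quadrics through $V$ restrict to quadrics in $\Lambda$ that are singular at
$p$. So $V\cap\Lambda$ is a cone with vertex $p$, and therefore
$V\cap\Lambda=\{p\}$ as a set. The hyperplanes through $\Lambda$ give
members of $|-K_{Y'}|$. It follows that the base locus of $|-K_{Y'}|$ is
contained in the exceptional plane. On this plane $-K_{Y'}$ is ample. Hence
$-K_{Y'}$ is nef. Finally, $-K_{Y'}^3=2g-10>0$, and blowing up a point does
not change $H^3$.
\end{proof}

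\begin{proof}[Proof of Theorem \textup{\ref{th-main}}]
By \ref{subs-smooth} we may assume that $W=Y$ is smooth. Propositions
\ref{prop-I}, \ref{prop-II}, \ref{prop-III} and \ref{prop-IV} give the
required bounds, except in case (IV) with $g\ge9$. In that case Lemma
\ref{lemma-proj} produces a smooth weak Fano threefold of genus $g-4\ge5$
with the same $h^{1,2}$. So $h\le21$ by induction on $g$. The bounds are
attained by the threefolds of \S\ref{sect-exa}.
\end{proof}

\end{document}
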